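\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\comod}{\operatorname{-comod}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Universality of cocycle deformations]{Universality of cocycle deformations, Galois objects and Morita classes for semisimple Hopf algebras of dimension $p^n$}
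\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a scheme of finite type over $\Z$. We construct semisimple Hopf algebras $H_p$ of dimension $p^n$, one for each odd prime $p$ and all given by the same integral data, such that $H_p$ has exactly $1+|X(\F_p)|$ cocycle deformations up to isomorphism. We also determine their Galois objects, their Drinfeld twist deformations and their entire categorical Morita class. More generally, the partitions of a Morita class by cocycle deformation and by twisting can be prescribed simultaneously. In particular, every finite bipartite graph describes a Morita class of semisimple Hopf algebras. In an appendix we answer in the negative a question of Mej\'ia Casta\~no, Montgomery, Natale, Vega and Walton on Galois objects in dimension $p^3$.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $\kk$ is algebraically closed of characteristic zero, and all Hopf algebras are finite-dimensional. The letter $p$ denotes an odd prime, and $\zeta\in\kk$ a primitive $p$th root of unity.

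\medbreak
This paper concerns the following three ways of passing from a Hopf algebra $H$ to a related one.

\medbreak\noindent{\sf Galois objects and cocycle deformations.}
Let $\mu:H\otimes H\to\kk$ be a normalized, convolution invertible $2$-cocycle. The products
$$\textstyle \sum\mu(h_{(1)},h'_{(1)})\,h_{(2)}h'_{(2)}\qquad\text{and}\qquad \sum\mu(h_{(1)},h'_{(1)})\,h_{(2)}h'_{(2)}\,\mu^{-1}(h_{(3)},h'_{(3)})$$
make the coalgebra $H$ into a right $H$-Galois object ${}_\mu H$ and into a Hopf algebra $H^\mu$, respectively. The latter is a \emph{cocycle deformation} of $H$, and it is the left Galois Hopf algebra of ${}_\mu H$. Every right Galois object has the form ${}_\mu H$. Moreover, the tensor categories $K\comod$ and $H\comod$ of finite-dimensional comodules are equivalent if and only if $K$ is isomorphic to a cocycle deformation of $H$. See \cite{DT,Sch}.

\medbreak\noindent{\sf Twist deformations.}
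A \emph{twist deformation} of $H$ is the dual of a cocycle deformation of $H^*$. Equivalently, it is obtained by conjugating the coproduct of $H$ by a Drinfeld twist.

\medbreak\noindent{\sf Categorical Morita equivalence.}
Two Hopf algebras are \emph{categorically Morita equivalent} if their comodule categories are Morita equivalent in the sense of \cite[Section~7.12]{EGNO}. Cocycle deformation, twist deformation and duality all preserve this class, which we call the \emph{Morita class}.

\medbreak
The Morita class of a semisimple Hopf algebra is finite, by \cite{St}. In small dimensions it is very simple. Masuoka showed that the Kac--Paljutkin algebra has no non-trivial Galois objects \cite{Ma}. Mej\'ia Casta\~no, Montgomery, Natale, Vega and Walton treated the dimensions $p^3$ and $pq^2$ \cite{MMNVW}. In dimension $p^3$ they found that a noncommutative, noncocommutative, semisimple Hopf algebra has no non-trivial cocycle deformation and, for $p>3$, has either $1$ or $p$ Galois objects. They also found that Morita equivalence in this dimension amounts to isomorphism or duality. Further computations and methods appear in \cite{XY,MS,GGM}.

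It is natural to ask which features of this picture persist in dimension $p^n$. Is the number of cocycle deformations in a family given by a formula in $p$? Is Morita equivalence generated by cocycle deformation, twisting and duality, perhaps in a bounded number of steps? Our main result shows that the answers are negative, because essentially any pattern can be prescribed.

\begin{theorem}\label{main}
Let $X$ and $Y$ be affine schemes of finite type over $\Z$. Let $P$ be a regular function on $X\times Y$, and let $W\subseteq X\times Y$ be the open subscheme $P\neq0$. There are integers $n$ and $r$ and, for every odd prime $p$, noncommutative, noncocommutative, semisimple Hopf algebras
$$H_{\xi,\eta},\qquad(\xi,\eta)\in W(\F_p),$$
of dimension $p^n$, for which the following statements hold.
\begin{enumerate}
\item The Hopf algebras $H_{\xi,\eta}$ and their duals are pairwise non-isomorphic.
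\item The cocycle deformations of $H_{\xi,\eta}$ are exactly the $H_{\xi',\eta}$ with $(\xi',\eta)\in W(\F_p)$. Each of them is the left Galois Hopf algebra of exactly $p^r$ isomorphism classes of right $H_{\xi,\eta}$-Galois objects.
\item The twist deformations of $H_{\xi,\eta}$ are exactly the $H_{\xi,\eta'}$ with $(\xi,\eta')\in W(\F_p)$.
\item The Morita class of $H_{\xi,\eta}$ consists exactly of the $H_{\xi',\eta'}$ with $(\xi',\eta')\in W(\F_p)$, and their duals.
\end{enumerate}
The construction is uniform in $p$. Each $H_{\xi,\eta}$ is an abelian extension whose structure constants are powers of $\zeta$. The exponents are obtained by reducing modulo $p$ one alternating trilinear form on $\Z^n$, and restricting it to subspaces whose equations have coefficients that are integral polynomials in $\xi$ and $\eta$.
\end{theorem}

We single out two special cases.

\begin{corollary}\label{points}
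Let $X$ be any scheme of finite type over $\Z$. There is a uniform family of semisimple Hopf algebras $H_p$ of dimension $p^n$, for $p$ odd, such that, up to isomorphism, $H_p$ has
\begin{enumerate}
\item exactly $1+|X(\F_p)|$ cocycle deformations, and no non-trivial twist deformation;
\item exactly $p^r(1+|X(\F_p)|)$ right Galois objects, with $r$ independent of $p$;
\item exactly $2(1+|X(\F_p)|)$ Hopf algebras in its Morita class.
\end{enumerate}
\end{corollary}

For instance, there is a family in which $H_p$ has a non-trivial cocycle deformation if and only if $2$ is a cube modulo $p$. By Chebotarev's theorem this is not a congruence condition on $p$, so the number of cocycle deformations is not polynomial on residue classes. Taking for $X$ an elliptic curve, one obtains a family in which this number records the traces of Frobenius.

\begin{corollary}\label{graphs}
Let $\mathcal G$ be a finite simple bipartite graph with at least one edge. For every odd prime $p$, there is a Morita class of semisimple Hopf algebras of $p$-power dimension whose members, up to isomorphism and duality, are indexed by the edges of $\mathcal G$, with the following property. The Hopf algebras of two edges are twist deformations of each other if and only if the edges share their left vertex, and cocycle deformations of each other if and only if the edges share their right vertex.

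In particular, there are Morita equivalent semisimple Hopf algebras that cannot be joined by any chain of cocycle deformations, twist deformations and dualities. Among pairs that can be so joined, the length of a shortest chain is unbounded.
\end{corollary}

The proof has three steps. First we describe the Galois objects of a class of abelian extensions, together with their left Galois Hopf algebras, in terms of isotropic subspaces of an alternating trilinear form (Theorem~\ref{galois}). As in \cite{MMNVW}, this rests on the parameterization of fiber functors due to Ostrik and Natale. Next we write down a form whose relevant isotropic subspaces are the points of $X$, in such a way that each point can be read off from the fusion rules of its Hopf algebra (Propositions~\ref{encode} and~\ref{decode}). Finally we glue the forms for $X$ and $Y$ and add a generic term, which removes all unwanted isotropic subspaces at all odd primes at once (Proposition~\ref{generic}).

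\medbreak
Several ideas come from elsewhere. Universality theorems of this kind go back to Mn\"ev; see \cite{Va,Re}. Point counts of elliptic curves were brought into the theory of nilpotent groups in \cite{dS,dSVL}. Pointed fusion categories given by alternating trilinear forms were studied in \cite{GMN}. The dimension count in Proposition~\ref{generic} is modeled on those for alternating bilinear maps in \cite{Ol,BGH}, and the hyperplane argument in Proposition~\ref{decode} is the usual proof of MacWilliams' extension theorem. We know of no earlier universality theorem for cocycle deformations or Morita classes of semisimple Hopf algebras.

The result has limits. It describes what can occur, and it does not classify Hopf algebras in any given dimension. The exponent $n$ is large, and we do not determine the first $n$ at which the pattern of \cite{MMNVW} fails. The prime $2$ is not treated. The generic term is not given explicitly, although it is not needed for cocycle deformations and Galois objects alone (Remark~\ref{explicit}).

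\medbreak
Section~\ref{s-cat} recalls the facts on group-theoretical categories that we use. The Hopf algebras are introduced in Section~\ref{s-ext}, and their Galois objects are classified in Section~\ref{s-gal}. Sections~\ref{s-encode} and~\ref{s-glue} construct the trilinear form, and Section~\ref{s-proof} completes the proofs. Appendix~\ref{s-app} settles the question in \cite{MMNVW} of whether the Galois objects in dimension $p^3$ are inflated from a quotient group.

\section{Group-theoretical fusion categories and trivectors}\label{s-cat}

\subsection{Trivectors}
Let $V$ be a finite-dimensional vector space over $\F_p$. A \emph{trivector} on $V$ is an alternating trilinear form $\Omega\in\Lambda^3V^*$. A subspace $L$ is \emph{isotropic} if $\Omega|_L=0$. We write $\iota_v\Omega=\Omega(v,\cdot,\cdot)$, and for isotropic $L$ we define
\begin{equation}\label{rho}
\rho_L:V/L\to\Z,\qquad \rho_L(v)=\rk\big((\iota_v\Omega)|_L\big).
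\end{equation}
For a trilinear form $w$, let $\Alt w$ be the signed sum of its six permutations.

\begin{lemma}\label{alt}
Let $w$ be a trilinear form on $V$. The $3$-cocycle $\zeta^w$, with values in $\kk^\times$, is a coboundary if and only if $\Alt w=0$.
\end{lemma}

\begin{proof}
On an abelian group, the signed product of the six permutations of a $3$-coboundary equals $1$. This proves necessity. Conversely, the kernel of $\Alt$ is spanned by the forms $\alpha\otimes\alpha\otimes\beta$ and $\beta\otimes\alpha\otimes\alpha$, with $\alpha,\beta\in V^*$. Since $\alpha\otimes\alpha$ is the coboundary of $-\alpha^2/2$, these cup products are coboundaries.
\end{proof}

Recall also that the commutator $\psi(a,b)/\psi(b,a)$ identifies $H^2(V,\kk^\times)$ with $\Lambda^2V^*$.

\subsection{Fiber functors}
Let $\omega$ be a $3$-cocycle on $V$, and let $\C(V,\omega)$ be the corresponding pointed fusion category. Its indecomposable module categories are given by pairs $(L,\beta)$, where $L$ is a subspace and $\beta$ is a $2$-cochain on $L$ with $d\beta=\omega|_L$ \cite{Os}. The dual categories are denoted $\C(V,\omega,L,\beta)$. The next theorem is the abelian case of \cite[Corollary~3.4]{Os} and \cite[Theorem~1.1]{Na2}; see also \cite[Theorem~2.2]{MMNVW}.

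\begin{theorem}\label{ostrik}
Fiber functors on $\C(V,\omega,\Gamma,\alpha)$ are given by the pairs $(L,\beta)$ as above such that $L+\Gamma=V$ and $\alpha\beta^{-1}$ is non-degenerate on $L\cap\Gamma$. Two pairs $(L,\beta)$ and $(L',\beta')$ give isomorphic functors if and only if $L=L'$ and, for some $g\in V$, the $2$-cocycle $\beta'^{-1}\beta\,\omega_g$ is a coboundary on $L$, where
$$\omega_g(a,b)=\omega(a,b,g)\,\omega(g,a,b)\,\omega(a,g,b)^{-1}.$$
\end{theorem}

Given a trivector $\Omega$, choose a trilinear form $w$ with $\Alt w=2\Omega$, and put $\omega=\zeta^w$. By Lemma~\ref{alt}, the class of $\omega$ depends only on $\Omega$, and $\omega|_L$ is a coboundary exactly when $L$ is isotropic. For such $L$ we set
$$\C(\Omega,L)=\C(V,\omega,L,\beta).$$
Up to tensor equivalence, this category depends on neither $w$ nor $\beta$. Indeed, it is unchanged when $(\omega,\beta)$ is replaced by $(\omega\,d\theta,\beta\,\theta|_L)$ for a $2$-cochain $\theta$ on $V$, and every $2$-cocycle on the direct summand $L$ extends to $V$. Note finally that $\omega_g$ is a bicharacter, and
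\begin{equation}\label{comm}
\omega_g(a,b)/\omega_g(b,a)=\zeta^{2\Omega(a,b,g)}.
\end{equation}

\section{Abelian extensions attached to a trivector}\label{s-ext}

\begin{definition}\label{def-H}
Let $\Omega$ be a trivector on $V=F\oplus\Gamma$, where $F$ and $\Gamma$ are isotropic. The Hopf algebra $H(\Omega;F,\Gamma)$ has basis $e_s\#x$, for $s\in\Gamma$ and $x\in F$, with
\begin{align*}
(e_s\#x)(e_t\#y)&=\delta_{s,t}\,\zeta^{\Omega(x,y,s)}\,e_s\#(x+y),\\
\Delta(e_s\#x)&=\sum_{t+t'=s}\zeta^{\Omega(x,t,t')}\,e_t\#x\otimes e_{t'}\#x,\qquad \epsilon(e_s\#x)=\delta_{s,0}.
\end{align*}
\end{definition}

This is the bicrossed product $\kk^\Gamma{}^\tau\!\#_\sigma\kk F$ for the trivial matched pair. The cocycle and compatibility conditions hold by trilinearity. It is semisimple of dimension $|V|$. Passing to the dual basis gives
\begin{equation}\label{dual}
H(\Omega;F,\Gamma)^*\cong H(\Omega;\Gamma,F).
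\end{equation}
The map $e_s\#x\mapsto e_{-s}\#x$ is an isomorphism of $H(\Omega;F,\Gamma)$ with its opposite Hopf algebra.

\begin{lemma}\label{comod}
There is a tensor equivalence $H(\Omega;F,\Gamma)\comod\cong\C(\Omega,\Gamma)$.
\end{lemma}

\begin{proof}
Apply \cite[Proposition~4.3]{Na1} to the bicrossed product \eqref{dual}; see also \cite[Section~4]{MMNVW}. We obtain the category $\C(V,\zeta^w,\Gamma,1)$, where
\begin{equation}\label{w}
w(x_1+s_1,\,x_2+s_2,\,x_3+s_3)=\Omega(x_1,x_2,s_3)+\Omega(x_1,s_2,s_3)
\end{equation}
for $x_i\in F$ and $s_i\in\Gamma$. As $F$ and $\Gamma$ are isotropic, $\Omega$ is the sum of the three cyclic permutations of $w$. Each of the two terms of $w$ changes sign under a transposition. Hence $\Alt w=2\Omega$.
\end{proof}

\begin{definition}
An isotropic subspace $\Gamma$ is \emph{tight} if every isotropic subspace $L$ with $L+\Gamma=V$ satisfies $L\cap\Gamma=0$.
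\end{definition}

Suppose that $\Gamma$ is tight and that $L$ is an isotropic complement of it. Then
\begin{equation}\label{inj}
(\iota_s\Omega)|_L\neq0\quad\text{for all }0\neq s\in\Gamma,
\end{equation}
since otherwise $L+\F_ps$ would be isotropic.

\begin{lemma}\label{invariant}
Let $H=H(\Omega;F,\Gamma)$ with $\Gamma$ tight. Then $H$ has exactly $|F|$ one-dimensional modules. Moreover, the fusion rules of $H$-modules determine the group $V/F$ together with the function $\rho_F$, up to isomorphism.
\end{lemma}

\begin{proof}
As an algebra, $H$ is the product over $s\in\Gamma$ of twisted group algebras of $F$, with commutator forms $2(\iota_s\Omega)|_F$. This decomposition grades the category of $H$-modules by $\Gamma\cong V/F$. The simple modules of degree $s$ have dimension $p^{\rho_F(s)/2}$, and they form one orbit under tensoring with the characters of $F$, which are the simple modules of degree $0$. By \eqref{inj}, these characters are all the one-dimensional modules. Thus $\Gamma$ is recovered as the set of orbits of one-dimensional modules on simple modules. Its addition comes from the tensor product, and $\rho_F$ comes from the dimensions.
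\end{proof}

\section{Galois objects and cocycle deformations}\label{s-gal}

\begin{theorem}\label{galois}
Let $H=H(\Omega;F,\Gamma)$ with $\Gamma$ tight, and put $r=\binom{\dim F}{2}-\dim\Gamma$. The isomorphism classes of right $H$-Galois objects are partitioned into sets of size $p^r$, indexed by the isotropic complements $L$ of $\Gamma$. Every member of the set indexed by $L$ has left Galois Hopf algebra $H(\Omega;L,\Gamma)$.
\end{theorem}

\begin{proof}
We count the Galois objects, and then construct that many.

\medbreak\noindent\emph{Step 1: the count.}
Right Galois objects correspond to fiber functors on $H\comod$ \cite{Ul}. We apply Lemma~\ref{comod} and Theorem~\ref{ostrik}. By tightness, the subspaces $L$ that occur are the isotropic complements of $\Gamma$, and the non-degeneracy condition is vacuous. For each $L$, the cochains $\beta$ modulo coboundaries form a torsor under $\Lambda^2L^*$. By \eqref{comm} and \eqref{inj}, the classes of the $\omega_g|_L$ form a subgroup of order $|\Gamma|$. So each $L$ contributes $p^r$ isomorphism classes.

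\medbreak\noindent\emph{Step 2: the cocycles.}
Write an isotropic complement as $L=\{x+\phi x:x\in F\}$, with $\phi:F\to\Gamma$ linear. Lemma~\ref{alt}, applied to the restriction of \eqref{w} to $L$, gives a normalized $2$-cochain $\nu$ on $F$ with
\begin{equation}\label{nu}
\nu(y,z)\,\nu(x,y+z)=\nu(x,y)\,\nu(x+y,z)\,\zeta^{\Omega(x,y,\phi z)+\Omega(x,\phi y,\phi z)}.
\end{equation}
Define $\mu=\mu_{\phi,\nu}$ by
$$\mu(e_s\#x,\,e_t\#y)=\nu(x,y)\,\delta_{s,\phi y}\,\delta_{t,0}.$$
This form is normalized, and its convolution inverse is given by the same formula with $(\nu^{-1},-\phi)$ in place of $(\nu,\phi)$. Consider the cocycle identity
$$\textstyle\sum\mu(h'_{(1)},h''_{(1)})\,\mu(h,h'_{(2)}h''_{(2)})=\sum\mu(h_{(1)},h'_{(1)})\,\mu(h_{(2)}h'_{(2)},h'')$$
for $h=e_s\#x$, $h'=e_t\#y$ and $h''=e_{t'}\#z$. Both sides vanish unless $s=\phi(y+z)$, $t=\phi z$ and $t'=0$. In that case they are the two sides of \eqref{nu}. So $\mu$ is a $2$-cocycle.

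\medbreak\noindent\emph{Step 3: the deformation.}
In the iterated coproduct of $e_s\#x$, the term with indices $(\phi y,s,-\phi y)$ has coefficient $\zeta^{2\Omega(x,\phi y,s)}$. Hence the product of $H^\mu$ is
$$(e_s\#x)*(e_t\#y)=\delta_{s,t}\,\zeta^{\Omega(x,y,s)+2\Omega(x,\phi y,s)}\,e_s\#(x+y).$$
Put $q_s(x)=\Omega(x,\phi x,s)$. Since $\Gamma$ is isotropic,
\begin{equation}\label{q}
\begin{split}
&\Omega(x,y,s)+2\Omega(x,\phi y,s)\\
&\qquad=\Omega(x+\phi x,\,y+\phi y,\,s)+q_s(x+y)-q_s(x)-q_s(y).
\end{split}
\end{equation}
Therefore $e_s\#x\mapsto\zeta^{-q_s(x)}e_s\#(x+\phi x)$ is an algebra isomorphism $H^\mu\to H(\Omega;L,\Gamma)$. It is a coalgebra map because $q_s(x)$ is linear in $s$ and $\Omega(x+\phi x,t,t')=\Omega(x,t,t')$ for $t,t'\in\Gamma$.

\medbreak\noindent\emph{Step 4: isomorphisms.}
Suppose that $\mu=\mu_{\phi,\nu}$ and $\mu'=\mu_{\phi',\nu'}$ give isomorphic Galois objects. An isomorphism ${}_{\mu'}H\to{}_\mu H$ has the form $h\mapsto\sum\gamma(h_{(1)})h_{(2)}$, where $\gamma\in H^*$ is invertible, $\gamma(1)=1$, and
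\begin{equation}\label{gauge}
\textstyle\sum\mu'(h_{(1)},h'_{(1)})\,\gamma(h_{(2)}h'_{(2)})=\sum\gamma(h_{(1)})\,\gamma(h'_{(1)})\,\mu(h_{(2)},h'_{(2)}).
\end{equation}
For $h'\in\kk^\Gamma$ this reads $\gamma(hh')=\gamma(h)\gamma(h')$. So $\gamma$ restricts on $\kk^\Gamma$ to evaluation at some $g\in\Gamma$, and $\gamma(e_s\#x)=\delta_{s,g}\lambda(x)$ with $\lambda(x)\neq0$.

Now take $h=e_s\#x$ and $h'=e_g\#y$ in \eqref{gauge}. The left side is non-zero exactly when $s=g+\phi'y$, and the right side exactly when $s=g+\phi y$. Thus $\phi'=\phi$, and comparing the values gives
$$\frac{\nu(x,y)}{\nu'(x,y)}=\frac{\lambda(x+y)}{\lambda(x)\lambda(y)}\,\zeta^{\Omega(x,y,g)+2\Omega(x,\phi y,g)}.$$
Hence the class of $\nu/\nu'$ lies in a subgroup of $H^2(F,\kk^\times)$ of order at most $|\Gamma|$. As $\nu$ can be multiplied by any normalized $2$-cocycle, each $L$ yields at least $p^r$ isomorphism classes, and different $L$ yield different classes. By Step 1, each $L$ yields exactly $p^r$ classes, and there are no others.
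\end{proof}

\section{Affine schemes as sets of isotropic subspaces}\label{s-encode}

Let $X\subseteq\mathbb A^m_\Z$, with $m\geq1$, be defined by equations of degree at most $2$. Let $U$ be a free $\Z$-module of finite rank. Suppose we are given finitely many linear forms on $U$ whose coefficients are integral polynomials of degree at most $1$ in $\xi=(\xi_1,\dots,\xi_m)$. Write $U_\xi$ for their common kernel. In this section we define a trivector over $\Z$ and study its reduction modulo $p$, keeping the same notation for the reduction.

\subsection{The trivector}
Let $A$ be the free module with coordinates
$$a_1,\dots,a_m,\qquad a'_1,\dots,a'_m,\qquad z_0,\dots,z_m.$$
Put $\ell_j=z_j$ for $0\le j\le m$, and $\ell_{m+1}=z_0+\dots+z_m$. Let $u$ be one further coordinate. A \emph{constraint} is an expression $\lambda(\xi)=\lambda_0+\sum_{i=1}^m\xi_i\lambda_i$ with all $\lambda_i\in\Z u\oplus A^*\oplus U^*$. We use the following list $\Lambda$ of constraints:
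\begin{enumerate}
\item[(C1)] $q_0u+\sum_iq_ia_i+\sum_{i,j}q_{ij}\xi_ia_j$, for each equation $q=q_0+\sum q_i\xi_i+\sum q_{ij}\xi_i\xi_j$ of $X$;
\item[(C2)] $z_i-\xi_iz_0$, for $1\le i\le m$;
\item[(C3)] the given linear forms on $U$.
\end{enumerate}
Put $R=4|\Lambda|+6$. Let $F$ be the free module whose coordinates are
$$u,\ u',\qquad f_i,\ f'_i,\ g_i\ \ (1\le i\le m),\qquad h_\lambda,\ h'_\lambda\ \ (\lambda\in\Lambda),$$
together with disjoint blocks $B_0,\dots,B_{m+1}$ of coordinates, where $|B_j|=(j+1)R$. Let $\varpi_j$ be the standard symplectic $2$-form in the coordinates $B_j$. We also allow $F$ to have any number of further coordinates, called \emph{idle}, which will not appear in the formulas.

\begin{definition}[$\Omega_X$]
On $G=F\oplus A\oplus U$ define
\begin{align*}
\Omega_X={}&\sum_{i}\Big(a_i\wedge(u\wedge f_i+u'\wedge g_i)+a'_i\wedge(u\wedge g_i+u'\wedge f'_i)\Big)+\sum_{j}\ell_j\wedge\varpi_j\\
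&+\sum_{\lambda\in\Lambda}\Big(\big(u\wedge\lambda_0+\sum_ia_i\wedge\lambda_i\big)\wedge h_\lambda+\big(u'\wedge\lambda_0+\sum_ia'_i\wedge\lambda_i\big)\wedge h'_\lambda\Big).
\end{align*}
For $\xi\in X(\F_p)$, let $G_\xi\subseteq G$ be the subspace on which $a_i=\xi_iu$, $a'_i=\xi_iu'$ and $z_j=0$ for all $i,j$, and whose $U$-component lies in $U_\xi$.
\end{definition}

Projection identifies $G_\xi$ with $F\oplus U_\xi$. Every monomial of $\Omega_X$ has a factor in $F^*$.

\subsection{Isotropic subspaces}
We use two standard facts from exterior algebra. If $v_1,\dots,v_k$ are linearly independent and $\sum w_i\wedge v_i=0$, then each $w_i$ lies in the span of the $v$'s (Cartan's lemma). If $\varpi$ is a $2$-form of rank at least $4$ and $w\wedge\varpi=0$, then $w=0$.

\begin{proposition}\label{encode}
Each $G_\xi$ is isotropic for $\Omega_X$. Conversely, an isotropic subspace $L\subseteq G$ that projects onto $F$ is contained in $G_\xi$ for a unique $\xi\in X(\F_p)$.
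\end{proposition}

\begin{proof}
On a subspace where $a_i=\xi_iu$, $a'_i=\xi_iu'$ and $z_j=0$, the first line of $\Omega_X$ vanishes, and the second line becomes
\begin{equation}\label{rest}
-\sum_{\lambda}\lambda(\xi)\wedge(u\wedge h_\lambda+u'\wedge h'_\lambda).
\end{equation}
On such a subspace the constraint (C1) restricts to $q(\xi)u$, and (C2) restricts to $0$. Hence $G_\xi$ is isotropic.

Now let $L$ be isotropic and project onto $F$. Regard all coordinates as elements of $L^*$. The coordinates of $F$ are linearly independent there, and we extend them to a basis of $L^*$. Let $N$ be the span of all the $h_\lambda$ and $h'_\lambda$.

\medbreak\noindent\emph{Step 1: modulo $N$.}
In $\Lambda^3(L^*/N)$ the second line of $\Omega_X$ vanishes, so the first line vanishes too. Its part of degree at least $2$ in the block $B_j$ is $\ell_j\wedge\varpi_j$. Hence $\ell_j\equiv0$ modulo $N$ for every $j$. Write
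$$a_i\equiv\xi_iu+\alpha_iu'+w_i,\qquad a'_i\equiv\alpha'_iu+\xi'_iu'+w'_i,$$
where $w_i$ and $w'_i$ are combinations of the remaining basis vectors of $L^*/N$. The terms containing exactly one of $u$ and $u'$ give
$$\sum_i(w_i\wedge f_i+w'_i\wedge g_i)=0,\qquad\sum_i(w_i\wedge g_i+w'_i\wedge f'_i)=0.$$
By Cartan's lemma, all $w_i$ and $w'_i$ lie in $\langle f,g\rangle\cap\langle g,f'\rangle=\langle g\rangle$, where a letter stands for the whole indexed family. The terms containing $f_i$ in the first equation, and $f'_i$ in the second, now give $w_i=w'_i=0$. The terms containing $u\wedge u'$ give
$$\sum_i\big((\xi_i-\xi'_i)g_i-\alpha_if_i+\alpha'_if'_i\big)=0.$$
We conclude that, in $L^*$,
$$a_i=\xi_iu+n_i,\qquad a'_i=\xi_iu'+n'_i,\qquad\text{with }n_i,\ n'_i,\ \ell_j\in N.$$

\medbreak\noindent\emph{Step 2: the terms of degree one in $N$.}
Fix $\lambda$. Let $\alpha_i$, $\alpha'_i$ and $\beta_j$ now denote the coefficients of $h_\lambda$ in $n_i$, $n'_i$ and $\ell_j$. In the part of $\Omega_X|_L$ of degree one in $N$, the coefficient of $h_\lambda$ is
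$$\sum_i\big(\alpha_i(u\wedge f_i+u'\wedge g_i)+\alpha'_i(u\wedge g_i+u'\wedge f'_i)\big)+\sum_j\beta_j\varpi_j+u\wedge\lambda(\xi),$$
read modulo $N$. It must vanish. Reducing further modulo $u$ gives $\alpha_i=\alpha'_i=\beta_j=0$. The same argument applies to $h'_\lambda$, on reducing modulo $u'$. Therefore $n_i=n'_i=\ell_j=0$.

\medbreak\noindent\emph{Step 3: the constraints.}
Now $\Omega_X|_L$ equals \eqref{rest}. Write $\lambda(\xi)=\alpha_\lambda u+\alpha'_\lambda u'+w_\lambda$ in $L^*$, with $w_\lambda$ a combination of the other basis vectors. The terms containing exactly one of $u$ and $u'$ give $\sum w_\lambda\wedge h_\lambda=\sum w_\lambda\wedge h'_\lambda=0$. Hence $w_\lambda\in\langle h\rangle\cap\langle h'\rangle=0$. The terms containing $u\wedge u'$ give $\sum(\alpha_\lambda h'_\lambda-\alpha'_\lambda h_\lambda)=0$. So every $\lambda(\xi)$ vanishes on $L$. By (C1) we have $\xi\in X(\F_p)$, and by (C3) we have $L\subseteq G_\xi$. The point $\xi$ is unique because $u\neq0$ on $L$.
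\end{proof}

\subsection{Recovering the point}
Write $\rho_\xi$ for the function \eqref{rho} on $G/G_\xi$ attached to $\Omega_X$.

\begin{proposition}\label{decode}
Let $\xi,\xi'\in X(\F_p)$. If there is a linear isomorphism $\theta:G/G_\xi\to G/G_{\xi'}$ with $\rho_{\xi'}\circ\theta=\rho_\xi$, then $\xi=\xi'$.
\end{proposition}

\begin{proof}
Every class in $G/G_\xi$ has a representative $v\in A\oplus U$. For such $v$ we have $(\iota_v\Omega_X)|_{G_\xi}=\sum_j\ell_j(v)\varpi_j+\sigma_v$, where
\begin{align*}
\sigma_v={}&\sum_i\big(a_i(v)(u\wedge f_i+u'\wedge g_i)+a'_i(v)(u\wedge g_i+u'\wedge f'_i)\big)\\
&+\sum_\lambda\Big(\sum_ia_i(v)\lambda_i-\lambda(\xi)(v)\,u\Big)\wedge h_\lambda
+\sum_\lambda\Big(\sum_ia'_i(v)\lambda_i-\lambda(\xi)(v)\,u'\Big)\wedge h'_\lambda.
\end{align*}
On $G_\xi\cong F\oplus U_\xi$, the form $\sigma_v$ involves no coordinate from the blocks $B_j$, and its rank is at most $4+4|\Lambda|<R$. Hence
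$$\rho_\xi(v)=R\cdot\wt(v)+\rk\sigma_v,\qquad\text{where}\quad\wt(v)=\sum_{j:\ \ell_j(v)\neq0}(j+1).$$
So $\theta$ preserves the function $\wt$, and it preserves the condition $\sigma_v=0$.

For a hyperplane $D$ of $G/G_\xi$,
$$\sum_{v\in D}\wt(v)=|D|\,(1-1/p)\sum_{j:\ \ker\ell_j\neq D}(j+1).$$
The hyperplanes $\ker\ell_j$ are distinct and carry distinct weights $j+1$. Thus $\wt$ determines each of them, and $\ell_j\circ\theta$ is a non-zero multiple of $\ell_j$ for every $j$. Since $\ell_0,\dots,\ell_m$ are independent and have sum $\ell_{m+1}$, the multipliers are all equal. So $\theta$ multiplies the vector $z(v)=(z_0(v),\dots,z_m(v))$ by a scalar.

Finally, looking first at the terms containing $f_i$ and $f'_i$, we see that $\sigma_v=0$ if and only if all $a_i(v)$, $a'_i(v)$ and $\lambda(\xi)(v)$ vanish. By (C2), the vectors $z(v)$ with $\sigma_v=0$ form the line spanned by $(1,\xi_1,\dots,\xi_m)$. Hence $\xi=\xi'$.
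\end{proof}

\begin{remark}\label{explicit}
Take $U=0$. Then $A$ is isotropic for $\Omega_X$. By Proposition~\ref{encode} it is tight, and its isotropic complements are the $G_\xi$. By Theorem~\ref{galois}, Lemma~\ref{invariant} and Proposition~\ref{decode}, the explicit Hopf algebras $H(\Omega_X;G_\xi,A)$, for $\xi\in X(\F_p)$, are pairwise non-isomorphic and form a complete class under cocycle deformation. Here $\dim G$ is polynomial in the number of variables and equations of $X$.
\end{remark}

\section{Trivectors with prescribed isotropic decompositions}\label{s-glue}

\subsection{A generic term}
We need the following form of Ekedahl's sieve \cite{Ek}, \cite[Lemma~5.1]{Po}.

\begin{lemma}\label{sieve}
Let $\Phi_1,\Phi_2$ be integral polynomials in $M$ variables that are coprime over $\Q$. The upper density of the set of points of $\Z^M$ at which $\Phi_1$ and $\Phi_2$ have a common prime factor greater than $B$ tends to $0$ as $B\to\infty$.
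\end{lemma}

\begin{proposition}\label{generic}
Fix $\kappa\geq1$. The following holds for all sufficiently large $d$. Let $V=F_1\oplus F_2\oplus C$ be a sum of free $\Z$-modules of ranks $d$, $d$ and $c\le\kappa$, and let $\Omega_0\in\Lambda^3V^*$. Then there is an element
$$\Theta\in\mathcal T:=F_1^*\wedge F_2^*\wedge V^*$$
such that, modulo every odd prime $p$, each subspace of dimension at least $d-\kappa$ that is isotropic for $\Omega_0+\Theta$ lies in $F_1\oplus C$ or in $F_2\oplus C$.
\end{proposition}

\begin{proof}
Assume $d\geq10\kappa$, and put $n=2d+c$. Over any field, call a subspace $L$ \emph{mixed} if $\dim L=d-\kappa$ and the images $E_1,E_2\subseteq L^*$ of $F_1^*,F_2^*$ are both non-zero. A subspace of dimension at least $d-\kappa$ that lies in neither $F_1\oplus C$ nor $F_2\oplus C$ contains a mixed subspace. So it suffices to exclude mixed isotropic subspaces.

Let $L$ be mixed. Let $t=\dim E_2\le\dim E_1=t_1$; the opposite case is symmetric. The intersection $L\cap(F_1\oplus C)$ has codimension $t$ in $L$ and codimension $\kappa+c+t$ in $F_1\oplus C$. Thus $L$ is determined by $\kappa+c+t$ linear forms and $t$ vectors. These are at most
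$$D_t=n(\kappa+c+2t)\le 6d(\kappa+1)t$$
parameters.

The condition $(\Omega_0+\Theta)|_L=0$ is an inhomogeneous linear system in $\Theta$, of rank $\dim(E_1\wedge E_2\wedge L^*)$. Since $E_1+E_2$ has codimension at most $c$ in $L^*$, we have $t_1\geq(d-2\kappa)/2\geq2d/5$. Choose $T\subseteq E_2$ of dimension $\min(t,\lfloor t_1/2\rfloor)\geq t/3$. Then choose $T'\subseteq E_1$ of dimension $\lceil t_1/2\rceil\geq d/5$ with $T\cap T'=0$. The rank of the system is at least
$$\dim(T\wedge\Lambda^2T')\geq\frac t3\binom{\lceil d/5\rceil}{2}.$$
For $d$ large in terms of $\kappa$, this is at least $D_t+t+2$ for all $t\geq1$.

Call $\Theta$ \emph{bad} over a field if $\Omega_0+\Theta$ has a mixed isotropic subspace over that field. The estimates have two consequences. Over $\F_p$, the proportion of bad $\Theta$ is at most $2\sum_{t\geq1}p^{-t-2}\le p^{-2}$. Over $\overline\Q$, the bad $\Theta$ form a constructible set of codimension at least $3$. This set is Galois stable, so it lies in the common zero set of two integral polynomials $\Phi_1,\Phi_2$ that are coprime over $\Q$.

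The pairs $(\Theta,L)$ with $L$ mixed and isotropic form a scheme of finite type over $\Z$. On its open subscheme where $\Phi_1$ or $\Phi_2$ is non-zero, the generic fiber is empty. Hence, for all but finitely many $p$, both polynomials vanish at every $\Theta$ that is bad over $\F_p$. By Lemma~\ref{sieve}, the set of $\Theta\in\mathcal T$ that are bad modulo some odd prime has upper density at most $\sum_{p\geq3}p^{-2}<1$. Any $\Theta$ outside this set has the required property.
\end{proof}

\subsection{Gluing}
Let $X$, $Y$ and $P$ be as in Theorem~\ref{main}. Choose a non-empty set of generators for each coordinate ring, and use as coordinates all the non-constant monomials in them up to a large degree. We may then assume that $X\subseteq\mathbb A^m$ and $Y\subseteq\mathbb A^{m'}$ are defined by equations of degree at most $2$, and that
$$P(\xi,\eta)=P_0(\xi)+\sum_{j=1}^{m'}P_j(\xi)\,\eta_j,\qquad\deg P_j\le1.$$
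Choose $l>\max(m',3m+2)$, and let $U$ have coordinates $t_0,\dots,t_l$. Define a hyperplane and a line in $U$ by
\begin{align*}
U_\xi&:\quad t_l+\textstyle\sum_{j=0}^{m'}P_j(\xi)\,t_j=0,\\
U'_\eta&:\quad t_j=\eta_jt_0\ \ (1\le j\le m'),\qquad t_j=0\ \ (j>m').
\end{align*}
Then $U_\xi+U'_\eta=U$ if and only if $P(\xi,\eta)\neq0$.

Apply Section~\ref{s-encode} to $(X,U_\xi)$ and to $(Y,U'_\eta)$. We obtain trivectors $\Omega_X$ on $F_X\oplus A_X\oplus U$ and $\Omega_Y$ on $F_Y\oplus A_Y\oplus U$, with isotropic subspaces $G_\xi$ and $G'_\eta$. Put
$$C=A_X\oplus A_Y\oplus U,\qquad V=F_X\oplus F_Y\oplus C.$$
Let $\kappa$ be the rank of $V$ in the absence of idle coordinates. Now add idle coordinates, so that $F_X$ and $F_Y$ both have rank $d$, where $d\geq10\kappa$ is large enough for Proposition~\ref{generic}. Apply that proposition to $\Omega_0=\Omega_X+\Omega_Y$, and put
$$\Omega=\Omega_X+\Omega_Y+\Theta.$$
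None of these choices depends on $p$.

Fix $p$ and reduce modulo $p$. Every monomial of $\Omega_Y$ and of $\Theta$ has a factor in $F_Y^*$. So $\Omega$ restricts to $\Omega_X$ on $F_X\oplus C$, and likewise to $\Omega_Y$ on $F_Y\oplus C$. The subspaces
$$L_\xi=G_\xi\oplus A_Y\subseteq F_X\oplus C,\qquad M_\eta=G'_\eta\oplus A_X\subseteq F_Y\oplus C$$
are therefore isotropic. Their dimensions are $d+\dim A_Y+l$ and $d+\dim A_X+1$. Since $\dim A_X=3m+1$, we get
\begin{equation}\label{dims}
\dim L_\xi+\dim M_\eta=\dim V,\qquad\dim L_\xi>\dim M_\eta.
\end{equation}

\begin{theorem}\label{pairs}
\begin{enumerate}
\item The unordered pairs of $\Omega$-isotropic subspaces that span $V$ are exactly the pairs $\{L_\xi,M_\eta\}$ with $(\xi,\eta)\in W(\F_p)$. For each of them, $V=L_\xi\oplus M_\eta$.
\item The point $\xi$ is determined by the isomorphism class of $(V/L_\xi,\rho_{L_\xi})$. Likewise, $\eta$ is determined by that of $(V/M_\eta,\rho_{M_\eta})$.
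\end{enumerate}
\end{theorem}

\begin{proof}
(1) The subspaces $L_\xi$ and $M_\eta$ project onto $F_X$ and $F_Y$, respectively. Hence they span $V$ if and only if their intersections with $C$ span $C$. These intersections are $U_\xi\oplus A_Y$ and $U'_\eta\oplus A_X$. So the condition is $P(\xi,\eta)\neq0$, and then the sum is direct by \eqref{dims}.

Conversely, let $L+M=V$ with $L$ and $M$ isotropic. One of them, say $L$, has dimension at least $d$. By Proposition~\ref{generic}, it lies in $F_X\oplus C$ or in $F_Y\oplus C$. Then $\dim M\geq d$ as well, and $M$ must lie in the other of these two subspaces. After renaming, $L\subseteq F_X\oplus C$ and $M\subseteq F_Y\oplus C$. Since $L+M=V$, the space $L$ projects onto $F_X$ and $M$ projects onto $F_Y$.

Apply Proposition~\ref{encode} to the image of $L$ in $F_X\oplus A_X\oplus U$. It gives $L\subseteq L_\xi$ for some $\xi\in X(\F_p)$. Similarly $M\subseteq M_\eta$ for some $\eta\in Y(\F_p)$. By \eqref{dims}, both inclusions are equalities.

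(2) On the subspace $(F_X\oplus C)/L_\xi$, the function $\rho_{L_\xi}$ is the function $\rho_\xi$ of Proposition~\ref{decode}. Its values there are at most $\kappa$, because $\Omega_X$ involves no idle coordinate.

We claim that $\rho_{L_\xi}(v)>\kappa$ whenever $v\notin F_X\oplus C$. Otherwise the radical $L_0$ of $(\iota_v\Omega)|_{L_\xi}$ has dimension at least $d-\kappa$. The subspace $L_0+\F_pv$ is isotropic and does not lie in $F_X\oplus C$. By Proposition~\ref{generic}, it lies in $F_Y\oplus C$. Then $L_0\subseteq C$, which is impossible as $d-\kappa>\kappa\geq\dim C$.

Thus $(F_X\oplus C)/L_\xi$ is the set on which $\rho_{L_\xi}\le\kappa$, and Proposition~\ref{decode} recovers $\xi$. The argument for $\eta$ is the same.
\end{proof}

\section{Proofs of the main results}\label{s-proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Keep the notation of Section~\ref{s-glue}, and put $n=\dim V$. For $(\xi,\eta)\in W(\F_p)$ define
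$$H_{\xi,\eta}=H(\Omega;L_\xi,M_\eta),\qquad\text{so that}\quad H_{\xi,\eta}^*\cong H(\Omega;M_\eta,L_\xi).$$
This is well defined by Theorem~\ref{pairs}(1), which also shows that $L_\xi$ and $M_\eta$ are tight. By \eqref{inj}, both $H_{\xi,\eta}$ and its dual are noncommutative. The uniformity in $p$ is clear from the construction.

(1) By Lemma~\ref{invariant} and Theorem~\ref{pairs}(2), the Hopf algebra $H_{\xi,\eta}$ determines $\xi$, and its dual determines $\eta$. By Lemma~\ref{invariant} and \eqref{dims}, $H_{\xi,\eta}$ has more one-dimensional modules than any $H^*_{\xi',\eta'}$.

(2) The isotropic complements of $M_\eta$ are the $L_{\xi'}$ with $(\xi',\eta)\in W(\F_p)$. So the statement follows from Theorem~\ref{galois} and part (1), with $r=\binom{\dim L_\xi}{2}-\dim M_\eta$.

(3) Apply Theorem~\ref{galois} to $H(\Omega;M_\eta,L_\xi)$ in the same way, and dualize.

(4) By Lemma~\ref{comod}, the comodule categories of all the listed Hopf algebras are Morita equivalent to the same pointed category $\C(V,\omega)$.

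Conversely, let $K$ lie in this Morita class. The listed Hopf algebras are isomorphic to their opposites, so we are free to replace $K$ by $K^{\mathrm{op}}$. By the classification of module categories over $\C(V,\omega)$, we may therefore assume that $K\comod\cong\C(\Omega,M)$ for some isotropic subspace $M$. This category has a fiber functor. By Theorem~\ref{ostrik}, there is an isotropic subspace $L$ with $L+M=V$. By Theorem~\ref{pairs}(1), $\{L,M\}=\{L_{\xi'},M_{\eta'}\}$ for some $(\xi',\eta')\in W(\F_p)$. Lemma~\ref{comod} now shows that $K\comod$ is tensor equivalent to $H_{\xi',\eta'}\comod$ or to $H^*_{\xi',\eta'}\comod$. So $K$ is a cocycle deformation of one of these two Hopf algebras. By (2) and (3), it is on the list.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{points}]
Partition $X$ into finitely many locally closed affine subschemes. Their disjoint union $X'$ is affine and has the same $\F_p$-points as $X$. Apply Theorem~\ref{main} to $X'\sqcup\operatorname{Spec}\Z$, with $Y=\operatorname{Spec}\Z$ and $P=1$. Let $H_p$ be the Hopf algebra attached to the added point.
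\end{proof}

\begin{proof}[Proof of Corollary~\ref{graphs}]
Let $X$ and $Y$ be disjoint unions of copies of $\operatorname{Spec}\Z$, indexed by the left and by the right vertices of $\mathcal G$. Let $P$ be the characteristic function of the set of edges. Theorem~\ref{main} gives the first assertion.

Duality interchanges cocycle deformations and twist deformations, and it does not change the edge. So each step of a chain either keeps the edge or moves to an adjacent one. If $\mathcal G$ consists of two disjoint edges, their Hopf algebras cannot be joined. If $\mathcal G$ is a path with $k+1$ edges, the Hopf algebras of its two end edges can be joined, but not in fewer than $k$ steps.
\end{proof}

\appendix

\section{Inflated Galois objects in dimension $p^3$}\label{s-app}

Let $p>3$, and let $H$ be one of Masuoka's Hopf algebras $A_{\zeta,1}$ and $A_{\zeta^t,1}$ of dimension $p^3$, where $t$ is a quadratic nonresidue. It is a central extension
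$$\kk\to\kk^\Gamma\to H\xrightarrow{\ \pi\ }\kk F\to\kk,\qquad\Gamma\cong\Z_p,\quad F\cong\Z_p\times\Z_p.$$
By \cite[Theorem~6.7]{MMNVW}, $H$ has exactly $p=|H^2(F,\kk^\times)|$ right Galois objects. The remark following that theorem asks whether they are all inflated, that is, given by cocycles $\psi\circ(\pi\otimes\pi)$ with $\psi$ a $2$-cocycle on $F$.

\begin{proposition}
Every inflated Galois object of $H$ is trivial. Hence none of the $p-1$ non-trivial Galois objects of $H$ is inflated.
\end{proposition}

\begin{proof}
Since $\zeta$ is an arbitrary primitive root, it suffices to treat $A_{\zeta,1}$. By \cite[Section~5]{MMNVW}, we have $H=\kk^\Gamma\#_\sigma\kk F$, where $F=\langle a,b\rangle$. A generator $g$ of $\Gamma$ acts on $F$ by $g\rhd a=a$ and $g\rhd b=ab$, and
$$\sigma_{g^k}(a^ib^j,a^{i'}b^{j'})=\zeta^{-kji'-\binom k2jj'}.$$
Thus $[\sigma_s]$ runs through all of $H^2(F,\kk^\times)$ as $s$ runs through $\Gamma$.

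We have $(\pi\otimes\id)\Delta(e_s\#x)=(s\rhd x)\otimes e_s\#x$. So the Galois object $R$ inflated from $\psi$ is, as an algebra, the product over $s\in\Gamma$ of the twisted group algebras of $F$ with cocycles
$$(x,y)\mapsto\psi(s\rhd x,\,s\rhd y)\,\sigma_s(x,y).$$
The action of $s$ on $F$ has determinant $1$, so this cocycle has class $[\psi][\sigma_s]$. For some $s$ the class is trivial, and then there is an algebra map $\chi:R\to\kk$. Composing the coaction $R\to R\otimes H$ with $\chi\otimes\id$ gives a morphism of Galois objects $R\to H$. Every such morphism is an isomorphism.
\end{proof}

\end{document}
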